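# The completeness problem for synthetic Stone duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherubini, Coquand, Geerligs and Moeneclaey proposed four axioms for the internal logic of light condensed sets and conjectured that they are complete. We prove that they are complete for all constructively valid statements about sets in which arbitrary sets and predicates are quantified only universally. The same argument gives a completeness theorem for synthetic algebraic geometry. Neither restriction can be dropped, so the unrestricted conjecture is false. We then show that two further axioms, with excluded middle for closed sentences, axiomatize the full higher-order logic of light condensed sets relative to ordinary set theory. We also characterize the topos of light condensed sets and the ∞-topos of light condensed anima up to equivalence.

## 1. Introduction

### 1.1 The conjecture

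Let $F$ be the free Boolean algebra on generators $x_0,x_1,\dots$. For $r:\mathbb N\to F$ put $B_r=F/(r_0,r_1,\dots)$. These are the countably presented Boolean algebras. A *Stone space* is a set of the form $\operatorname{Sp}B_r=\operatorname{Hom}(B_r,2)$. Synthetic Stone duality [1] adds four axioms to homotopy type theory (HoTT).

* **A1.** Evaluation $B_r\to 2^{\operatorname{Sp}B_r}$ is an isomorphism.
* **A2.** A homomorphism $g:B_r\to B_s$ is injective if and only if $\operatorname{Sp}g$ is surjective.
* **A3.** For every surjection $E\to S$ with $S$ Stone, there is a surjection $T\to S$ with $T$ Stone that lifts to $E$.
* **A4** (dependent choice, DC). For a tower of surjections $E_{n+1}\to E_n$, the map $\lim_n E_n\to E_0$ is surjective.

Let $\mathbb B$ be the category whose objects are the sequences $r$ and whose arrows are the homomorphisms $B_r\to B_s$. A *cover* of $B$ is a finite, possibly empty, family $(B\to B_i)$ such that $B\to\prod_iB_i$ is injective. Light condensed sets, introduced by Clausen and Scholze, are the covariant functors on $\mathbb B$ that are sheaves for these covers. This definition makes sense over any topos $\mathcal S$ satisfying DC, and gives a topos $\operatorname{Cond}(\mathcal S)$.

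The introduction of [1] conjectures that A1–A4 are "complete for the properties that are internally valid". Every true arithmetic sentence is valid in $\operatorname{Cond}(\mathbf{Set})$, so no recursive axiom system proves literally everything valid. The substantive question is whether the axioms prove everything that can be *proved* valid by reasoning about sheaves, either constructively or classically.

### 1.2 Previous results

Soundness is known. Coquand, Höfer and Sattler [4] construct models of synthetic Stone duality and of synthetic algebraic geometry [3] in a constructive metatheory. Particular valid statements have been derived from the axioms, including Brouwer's fixed-point theorem [1] and the comparison of cohomology with Čech cohomology [1, 2]. Wärn [6] showed that the internal projectivity of $\mathbb Z[\mathbb N_\infty]$ does not give a statement valid in the internal logic.

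The closest completeness result I know is Blechschmidt's [5]. It characterizes the formulas valid for the generic model of a geometric theory, using an infinitary language and a different axiom scheme. I know of no previous completeness theorem for A1–A4 or for the axioms of [3].

### 1.3 Language

"Topos" means elementary topos with a natural numbers object. IHA is intuitionistic higher-order arithmetic, the internal logic of toposes [8], and CHA is its classical version. An axiom about "all sets" is a scheme, asserted for all subsets of each type. A topos satisfies it if it holds with arbitrary objects as types. Put SSD = IHA + A1–A4.

An *elementary* type or formula is built from $0$, $1$, $\mathbb N$ and parameters using $+$, $\Sigma$, $\Pi$, equality, propositional truncation and quotients by equivalence relations. All connectives, and arbitrary alternations of quantifiers over elementary types, are allowed. Universes and the type $\Omega$ of all propositions are not.

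A *universal sentence* is the universal closure of an elementary formula. Its parameters may be arbitrary sets, families of sets and predicates, each depending on the earlier ones. In IHA, set parameters are treated as new sorts, to which the axiom schemes extend.

This class is large. The reals, the types of open and of closed propositions, and all function spaces between them are elementary. Quantifiers over Stone, compact Hausdorff and overtly discrete spaces reduce to quantifiers over presentations. The continuity and fixed-point theorems of [1] are universal sentences. So are the closure of Stone spaces under $\Sigma$ and the vanishing of $H^1$, stated as triviality of torsors.

Write $V(\varphi)$ for the statement "$\varphi$ holds in light condensed sets". Thus $\mathcal S\models V(\varphi)$ if and only if $\operatorname{Cond}(\mathcal S)\models\varphi$. Write $\theta^{\neg\neg}$ for "$\theta$ holds in the subtopos of $\neg\neg$-sheaves". Call a subset *dense* if it is $\neg\neg$-dense, and an object *decidable* if its equality is decidable.

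### 1.4 Results

**Theorem A (completeness).** *For a universal sentence $\varphi$, the following are equivalent.*

1. $\mathrm{SSD}\vdash\varphi$.
2. $\mathrm{IHA}+\mathrm{DC}\vdash V(\varphi)$.
3. *$\varphi$ holds in $\operatorname{Cond}(\mathcal S)$ for every topos $\mathcal S$ satisfying DC.*

*Moreover, both SSD and HoTT + A1–A4 prove $V(\varphi)\to\varphi$. They prove $V(\varphi)\leftrightarrow\varphi$ when $\varphi$ is elementary without parameters.*

Theorem 3.3 is the analogue for synthetic algebraic geometry.

To state the limits of Theorem A, call $I\subseteq 2^{\mathbb N}$ *thin* if, for every Stone space $S$ and every $f:S\to I$, some finite list of elements of $I$ contains every value of $f$. Write $0$ for the zero sequence. Consider the following principles.

* **G.** For every proposition $P$ there is a thin $I\subseteq 2^{\mathbb N}$ with $P\leftrightarrow 0\in I$.
* **A5** (points). Every set has a dense subset with decidable equality.
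* **A6** (Cantor shift). For every set $X$ and predicate $P$ on $X$,
$$\big(\forall f:2^{\mathbb N}\to X.\ \neg\neg\,\forall\alpha.\,P(f\alpha)\big)\ \to\ \neg\neg\,\forall x.\,P(x).$$
* **St.** $\neg\neg\sigma\to\sigma$ for each closed sentence $\sigma$.

**Theorem B (sharpness).**

1. *$\mathrm{IHA}+\mathrm{DC}\vdash V(\mathrm G)$, but SSD does not prove G.*
2. *The universal sentence A6 holds in $\operatorname{Cond}(\mathbf{Set})$, but SSD does not prove it.*

*Both remain unprovable after adding A5, St, and $\theta^{\neg\neg}$ for every true sentence $\theta$ of higher-order arithmetic. They are also unprovable in HoTT + A1–A4, even with propositional resizing.*

The assertion about HoTT uses the usual inaccessible cardinals to interpret universes.

Put $\mathrm{SSD}^+=\mathrm{SSD}+\mathrm{A5}+\mathrm{A6}+\mathrm{St}$.

**Theorem C (complete axiomatization).** *For every set $\Theta$ of sentences and every sentence $\varphi$ of higher-order arithmetic,*
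$$\mathrm{SSD}^++\Theta^{\neg\neg}\vdash\varphi\quad\Longleftrightarrow\quad \mathrm{CHA}+\mathrm{DC}+\Theta\vdash V(\varphi).$$
*In particular, if $\Theta$ is the theory of $\mathbf{Set}$, then $\mathrm{SSD}^++\Theta^{\neg\neg}$ proves exactly the sentences valid in light condensed sets.*

Call a topos or ∞-topos *punctual* if it is nondegenerate and every non-initial object has a global element. Say that $2^{\mathbb N}$ *generates* a topos if no proper subobject of any object $X$ contains the images of all arrows $2^{\mathbb N}\to X$.

**Theorem D (characterization).**

1. *A topos is equivalent to $\operatorname{Cond}(\mathcal S)$ for some well-pointed $\mathcal S$ with DC if and only if it is nondegenerate, it satisfies A1–A4, it is generated by $2^{\mathbb N}$, and every object has a dense decidable subobject.*
2. *Up to equivalence, light condensed anima (hypersheaves on $\mathbb B^{op}$) form the only punctual hypercomplete Grothendieck ∞-topos satisfying A1–A4 and A6.*

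**Scope.** Theorems A and C concern statements about sets. For higher types I prove the semantic characterization D(2), but no syntactic completeness theorem.

**Borrowed ideas.** Proving that a formula is equivalent to its own interpretation follows the pattern of the elimination of choice sequences [13]. The functor in §3 is the codiscrete embedding of a local topos [15]. Axiom A5, and its use to recover a base topos, come from McLarty [10]; see also [11]. Theorem D(1) is modelled on Lawvere's axioms for the category of sets [16].

## 2. Soundness for a class of sites

We need soundness both over an arbitrary base and for a larger site, so we include a proof. This section is carried out in IHA + DC.

Call $A\to C$ *countably presented* (c.p.) if $C\cong (A\otimes F)/(r_0,r_1,\dots)$ over $A$. By countable choice, c.p. maps are closed under composition, pushout and sequential composition, and c.p. $A$-algebras are closed under finite products. Every $A$-algebra map between c.p. $A$-algebras is c.p.: add relations identifying each generator of the source with its image.

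**Lemma 2.1.** *Every module $M$ over a Boolean algebra $A$ is flat. If $A\to A'$ is injective, then*
$$M\to M\otimes_AA'\rightrightarrows M\otimes_AA'\otimes_AA'$$
*is an equalizer.*

*Proof.* The entries of a finite matrix over $A$ determine a finite partition of $1$ on whose parts every entry is $0$ or $1$. On each part the cokernel is free, by linear algebra over $\mathbb F_2$. So finitely presented modules are projective. Every module is a filtered colimit of these, hence flat.

It follows that $M\to M\otimes_AA'$ is injective for every $M$. So $A'$ is faithfully flat, and the equalizer is faithfully flat descent. ∎

Call a small full category $\mathcal A$ of Boolean algebras *admissible* if it contains $2$ and is closed, up to isomorphism, under c.p. extensions. Take as covers the finite jointly injective families of **c.p. maps**. They are stable under pushout by Lemma 2.1. Let $\operatorname{Sh}(\mathcal A)$ be the topos of covariant sheaves. For $\mathcal A=\mathbb B$ this is Cond.

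Sheaves preserve finite products of algebras, so a cover can be replaced by a single injective c.p. map. By Lemma 2.1, the representable functors $h_A=\operatorname{Hom}(A,-)$ are sheaves.

**Proposition 2.2.** *$\operatorname{Sh}(\mathcal A)$ satisfies A1–A4. The Stone spaces presented at stage $A$ are the maps $h_C\to h_A$ with $A\to C$ countably presented.*

*Proof.* The functors $A\mapsto A$ and $A\mapsto A\otimes F$ are sheaves by Lemma 2.1. The maps to them from the constant presheaves $2$ and $F$ are locally bijective. So they are the internal $2$ and $F$.

An internal sequence $r$ at stage $A$ is therefore a sequence in $A\otimes F$. Put $C=(A\otimes F)/(r)$. The internal algebra $B_r$ is the sheafification of $A'\mapsto C\otimes_AA'$, which is already a sheaf. A section of $\operatorname{Sp}B_r$ over $A'$ is a sequence in $A'$ satisfying the relations. So $\operatorname{Sp}B_r=h_C$.

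*A1.* The sections of $2^{h_C}$ over $A'$ are the sections of $2$ over $C\otimes_AA'$. They form the algebra $C\otimes_AA'$, and evaluation is the identity.

*A2.* An internally injective homomorphism gives an injective $A$-algebra map $C\to C'$. This is a cover, so $h_{C'}\to h_C$ is epic. The converse follows from A1.

*A3.* An epimorphism $E\to h_C$ has a section over some cover $C\to C'$. The algebra $C'$ is c.p. over $A$, so $h_{C'}$ is the required Stone space.

*A4.* Take a tower of epimorphisms at stage $A_0$ and $e_0\in E_0(A_0)$. By DC choose covers $A_n\to A_{n+1}$ and $e_{n+1}\in E_{n+1}(A_{n+1})$ lifting $e_n$. Then $A_0\to\operatorname{colim}_nA_n$ is injective and c.p. Over this cover, the $e_n$ form a section of the limit. ∎

**Remark 2.3.** Over $\mathbf{Set}$, the same proof applies to the ∞-topos of hypersheaves on $\mathcal A^{op}$. Axioms A1 and A2 concern only 0-truncated objects. The arguments for A3 and A4 use only that effective epimorphisms have local sections and that limits are computed sectionwise. In A4 one chooses each lift together with a path witnessing it. By [12], this ∞-topos interprets HoTT with resizing and A1–A4.

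## 3. Proof of Theorem A

The idea is to build the sheaf model *inside* the axiomatic theory. The axioms then imply that the ambient sets embed in that model, preserving all elementary structure.

Consider a small site with finite covering families and a terminal object $*$. Put $|S|=\operatorname{Hom}(*,S)$. Assume:

* **R1.** For each cover $(S_i\to S)$, the maps $|S_i|\to|S|$ are jointly surjective.
* **R2.** For each surjection $E\to|S|$, there is a cover $(S_i\to S)$ such that each $|S_i|\to|S|$ lifts to $E$.
* **R3.** If $|S|$ is empty, the empty family covers $S$. For each $f:|S|\to\mathbb N$ there are a cover $(S_i\to S)$ and numbers $n_i$ such that $f$ has constant value $n_i$ on $|S_i|$.

**Lemma 3.1.** *Constructively, $(yX)(S)=X^{|S|}$ defines a fully faithful functor from sets to sheaves. It preserves finite limits, dependent products, images, quotients of equivalence relations, finite sums and the natural numbers object.*

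*Proof.* Let $f_i:|S_i|\to X$ be a matching family for a cover. If two points $*\to S_i$ and $*\to S_j$ have the same composite to $S$, then $f_i$ and $f_j$ agree on them. By R1 the $f_i$ glue uniquely. So $yX$ is a sheaf.

Put $eH=H(*)$. A function $u:eH\to X$ extends to a natural transformation $H\to yX$, which sends $a\in H(S)$ to the function $s\mapsto u(s^*a)$. Naturality along the points $s:*\to S$ shows that this is the only extension. Thus $e\dashv y$ and $ey\cong\mathrm{id}$. So $y$ is fully faithful and preserves limits.

The functor $e$ also preserves finite limits. For $Y\to X\xrightarrow{f}Z$ and a sheaf $H$ over $yZ$, we therefore have
$$
\begin{aligned}
\operatorname{Hom}_{yZ}(H,\,y\Pi_fY)&\cong\operatorname{Hom}_Z(eH,\,\Pi_fY)\\
&\cong\operatorname{Hom}_X(eH\times_ZX,\,Y)\\
&\cong\operatorname{Hom}_{yX}(H\times_{yZ}yX,\,yY).
\end{aligned}
$$
Hence $y$ preserves dependent products.

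Let $Y\to X$ be surjective and let $f:|S|\to X$. Applying R2 to $|S|\times_XY\to|S|$ shows that $f$ lifts locally. So $y$ preserves epimorphisms. Being left exact, it also preserves images and quotients of equivalence relations.

By R3, $y\emptyset$ is initial. Hence $y$ takes disjoint subsets to disjoint subsheaves. By R3 again, each section of $y(X+Y)$ lies locally in $yX$ or in $yY$. So $y$ preserves finite sums.

In the same way, the numerals $1\to y\mathbb N$ are pairwise disjoint and jointly epic. Thus $y\mathbb N=\coprod_{\mathbb N}1$, compatibly with zero and successor. ∎

**Lemma 3.2.** *Axioms A1–A4 imply R1–R3 for $\mathbb B^{op}$.*

*Proof.* Here $|B|=\operatorname{Sp}B$. R1 follows from A2 and $\operatorname{Sp}\prod_iB_i=\coprod_i\operatorname{Sp}B_i$.

For R2, axiom A3 gives a surjection $\operatorname{Sp}C\to\operatorname{Sp}B$ that lifts to $E$. By A1 it comes from a homomorphism $B\to C$. By A2 this homomorphism is a cover.

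For R3, an algebra with empty spectrum is trivial by A1, so the empty family covers it. Given $f:\operatorname{Sp}B\to\mathbb N$, let $b_n\in B$ correspond under A1 to $f^{-1}(n)$. The algebra $B/(b_0,b_1,\dots)$ has empty spectrum, so it is trivial. Hence $b_0\vee\dots\vee b_k=1$ for some $k$. The maps $B\to B/(\neg b_n)$ for $n\le k$ form the required cover. ∎

*Proof of Theorem A.* Proposition 2.2 and the soundness of topos logic give (1)⇒(2). Interpreting IHA + DC in $\mathcal S$ gives (2)⇒(3).

Elementary types and formulas are interpreted using exactly the structure listed in Lemma 3.1, that of a locally cartesian closed pretopos with a natural numbers object [14]. By induction on their construction, interpretation commutes with $y$ up to canonical isomorphism. Since $y$ is fully faithful, it also reflects truth. So for each elementary formula $\psi$ with parameters $\vec X$, SSD proves
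$$\psi(\vec X)\ \longleftrightarrow\ \big(\operatorname{Cond}\models\psi(y\vec X)\big).\tag{1}$$
This gives $V(\varphi)\to\varphi$ for universal $\varphi$, and the equivalence when there are no parameters.

For (3)⇒(1), write $\varphi=\forall\vec X.\,\psi(\vec X)$. Let $\mathcal S$ be the syntactic topos of SSD with $\vec X$ adjoined as new symbols. It satisfies DC, so $\psi(y\vec X)$ holds in $\operatorname{Cond}(\mathcal S)$. By the displayed equivalence, $\psi(\vec X)$ holds in $\mathcal S$. This means that it is provable.

Finally, Lemmas 3.1 and 3.2 use no power sets. The site is small and its covers are finite, so sheafification by the plus construction needs only set quotients and finite choice. The proof of the displayed equivalence is therefore also a proof in HoTT + A1–A4. ∎

### Synthetic algebraic geometry

The axioms of [3] concern a commutative ring $R$. For a finitely presented $R$-algebra $A$, put $\operatorname{Spec}A=\operatorname{Hom}_R(A,R)$. The axioms are:

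* $R$ is local.
* Evaluation $A\to R^{\operatorname{Spec}A}$ is bijective (duality).
* Every surjection onto $\operatorname{Spec}A$ has sections over sets $D(a_1),\dots,D(a_m)$ with $(a_1,\dots,a_m)=A$.

The Zariski topos of a ring $k$ consists of the Zariski sheaves on finitely presented $k$-algebras. It interprets $R$ as $A\mapsto A$.

**Theorem 3.3.** *Let $\varphi$ be a universal sentence about $R$. If IHA proves that $\varphi$ holds in the Zariski topos of every commutative ring, then $\varphi$ follows in IHA from these three axioms. The same holds with HoTT in place of IHA.*

*Proof.* Assume the axioms and take the Zariski site of $R$ itself. Locality gives R1, and the third axiom is R2. If $\operatorname{Spec}A$ is empty, then $A=0$ by duality.

Let $f:\operatorname{Spec}A\to\mathbb N$. By duality for $A[t]$, the function $(x,t)\mapsto t^{f(x)}$ is a polynomial $\sum_{n\le k}a_nt^n$. By duality for $R[t]$, the value $x(a_n)$ is $1$ if $n=f(x)$ and $0$ otherwise. Setting $t=1$ gives $\sum_n a_n=1$. Since $f=n$ on $D(a_n)$, R3 holds.

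Duality also identifies $yR$ with the sheaf of rings $A\mapsto A$. Apply the hypothesis to the ring $R$, and use Lemma 3.1 as before. ∎

## 4. Punctual toposes

From now on the metatheory is classical.

**Lemma 4.1.** *In a punctual topos:*

1. *Every sentence with global parameters is true or false, and a true existential sentence has a global witness.*
2. *A subobject is dense if and only if it contains every global element.*
3. *A5 holds if and only if every object has a dense decidable subobject.*
4. *A6 holds if and only if $2^{\mathbb N}$ generates.*

*Proof.* Part (1) is immediate from the definition. For (2), the subobject $\neg P$ is initial exactly when it has no global element. Part (3) follows from (1).

By (2), a $\neg\neg$-stable formula holds as soon as it holds at all global values of its variables. The implication in A6 is $\neg\neg$-stable, so it can be checked for global $X$ and $P$. Its premise then says that every arrow $2^{\mathbb N}\to X$ factors through $P$. Its conclusion says that $P=X$. This proves (4). ∎

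Let $\mathbf{Big}=\operatorname{Sh}(\mathcal A)$, where $\mathcal A$ is a skeleton of the Boolean algebras of cardinality at most $\aleph_1$. Its covers still consist of c.p. maps.

**Lemma 4.2.** *Let $\mathcal E=\operatorname{Cond}(\mathcal S)$ with $\mathcal S$ well-pointed and satisfying DC, or let $\mathcal E=\mathbf{Big}$ and $\mathcal S=\mathbf{Set}$. Then $\mathcal E$ is punctual, satisfies A1–A5 and St, and has $\operatorname{Sh}_{\neg\neg}(\mathcal E)\simeq\mathcal S$. In the first case it also satisfies A6.*

*Proof.* A1–A4 hold by Proposition 2.2. A well-pointed topos is Boolean, so we reason classically in $\mathcal S$.

Every nontrivial algebra $A$ of the site has a homomorphism to $2$; for countable $A$ this needs no choice. Hence a sheaf $X$ with $X(2)=\emptyset$ is initial. This gives punctuality, and so St.

Distinct elements of $X(2)$ remain distinct in $X(A)$ for nontrivial $A$. So the constant sheaf on $X(2)$ embeds in $X$. It is decidable and dense, which gives A5.

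Pushing a cover out along a point $A\to2$ shows that R1 holds. The first two paragraphs of the proof of Lemma 3.1 use only R1. They exhibit $\mathcal S$ as a subtopos of $\mathcal E$ with reflector $X\mapsto X(2)$. By Lemma 4.1(2), the monomorphisms inverted by this reflector are the dense ones. So this subtopos is $\operatorname{Sh}_{\neg\neg}(\mathcal E)$.

Finally, every nonempty closed subset of Cantor space is a retract of it. So every nontrivial object of $\mathbb B$ is covered by $F$. Hence $h_F=2^{\mathbb N}$ generates $\operatorname{Cond}(\mathcal S)$. ∎

**Lemma 4.3.** *Every consistent extension of IHA in the same language has a punctual model in which every object is a subobject of a type. If the theory contains CHA, this model is well-pointed.*

*Proof.* This is Henkin's construction. Add countably many constants of each type, and enumerate the formulas $\psi_n(x)$ with one free variable. At step $n$, if $\exists x\,\psi_n(x)$ is consistent with the theory so far, add $\psi_n(c)$ for a fresh constant $c$. Otherwise $\neg\exists x\,\psi_n(x)$ is already provable.

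The union of these theories is consistent. The objects of its syntactic topos [8] have the form $\{x\mid\psi_n(x)\}$, and each is initial or has a global element. A Boolean punctual topos is well-pointed. ∎

## 5. Proof of Theorem B

### 5.1 G is constructively valid

Work in IHA + DC. First note that the kernel of a map $g:B_r\to B_s$ is generated by a sequence. Indeed, lift $g$ to $\tilde g:F\to F$. An element $t\in F$ maps to zero exactly when $\tilde g(t)\le s_0\vee\dots\vee s_k$ for some $k$. This inequality is decidable, so the kernel can be enumerated.

A proposition at stage $A$ is a subsheaf $P\subseteq h_A$. Let $J$ be the set of sequences $a\in A^{\mathbb N}$ such that the quotient map $A\to A/(a)$ belongs to $P$. Each $a\in J$ is a section of $2^{\mathbb N}$ at stage $A$. Let $I$ be the subsheaf of $2^{\mathbb N}$ over $h_A$ generated by these sections.

*$I$ is thin.* At any later stage, a map from a Stone space $h_C$ to $I$ is an element of $I(C)$. On each member of some finite cover of $C$, it equals an element of $J$. These finitely many elements form the required list.

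*$P\leftrightarrow0\in I$.* Suppose $g:A\to A'$ belongs to $P$, and let the sequence $a$ generate its kernel. Then $A/(a)\to A'$ is a cover, so $a\in J$. Since $g(a)=0$, we get $0\in I(A')$.

Conversely, suppose $0\in I(A')$. Then locally $g$ kills some $a\in J$, and so factors through $A/(a)$. Hence $g$ belongs to $P$.

### 5.2 G fails in Big

View the site of $\mathbf{Big}$ as the category of profinite spaces of weight at most $\aleph_1$. A c.p. map $U'\to U$ is the projection from a countable intersection of clopen subsets of $U\times2^{\mathbb N}$. A clopen set involves only finitely many coordinates, which gives the following fact.

> **(∗)** Let $L$ be a metrizable profinite space, $q:U'\to L\times2^K$ a c.p. surjection, and $s_1,\dots,s_m:U'\to2^{\mathbb N}$ continuous maps. There are a countable $K_0\subseteq K$ and a surjection $q_0:U_0\to L\times2^{K_0}$ of metrizable profinite spaces such that $U'=U_0\times2^{K\setminus K_0}$, $q=q_0\times\mathrm{id}$, and every $s_j$ factors through $U_0$.

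Suppose G holds. Apply it at stage $2^{\omega_1}$ to the proposition represented by the point $\{0\}$. A witness $I$ exists over some cover, which by (∗) has the form $U_0\times2^{\omega_1\setminus K_0}$. Restrict to a point of $U_0$ above $0$, and reindex the remaining coordinates. We obtain a thin $I$ at stage
$$T=2^{\mathbb N\times\omega_1}$$
such that the proposition $0\in I$ is represented by $\{0\}\subseteq T$.

Let $\mathbb N_\infty\subseteq 2^{\mathbb N}$ consist of the sequences with at most one $1$, and write $\infty$ for its zero sequence. Define
$$U=\mathbb N_\infty\times2^{\omega_1},\qquad p:U\to T,\qquad p(x,t)_{n,\xi}=x_nt_\xi .$$
Pull $I$ back along $p$. At stage $U$, the proposition $x=\infty$ is a Stone space. Since $p$ vanishes on it, the constant $0$ maps it into $I$.

Thinness gives a finite cover of $U$, with a finite list of sections of $I$ on each member. Let $q:U'\to U$ be the disjoint union of this cover. Extend each section to $U'$ by the constant value $(1,1,\dots)$ on the other members. The resulting maps $s_1,\dots,s_m:U'\to2^{\mathbb N}$ have three properties.

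* (a) At every point of $U'$ above $\infty$, some $s_j$ is $0$.
* (b) If $s_j(u)=0$, then $pq(u)=0$.
* (c) If $W\subseteq U'$ is closed and metrizable and $pq$ vanishes on $W$, then each $s_j(W)$ is finite.

Property (a) is the defining property of the lists. Property (b) holds because $0\in I$ is represented by $\{0\}$. For (c), intersect $W$ with the original domain of $s_j$ and apply thinness at the stage $0:*\to T$. Every cover of a point splits, so this gives an actual finite list of values.

Apply (∗) to $q$ and the $s_j$, and put
$$W=q_0^{-1}(\mathbb N_\infty\times\{0\}).$$
This space surjects onto $\mathbb N_\infty$. By (c), applied to $W\times\{0\}$, every $s_j$ takes finitely many values on $W$. Therefore
$$Z=\{w\in W\mid s_j(w)=0\text{ for some }j\}$$
is clopen.

By (a), $Z$ contains the fibre over $\infty$. If $w$ lies over $x\ne\infty$, choose a nonzero $t\in2^{\omega_1\setminus K_0}$. Then $pq(w,t)\ne0$. Since the $s_j$ do not depend on $t$, property (b) gives $w\notin Z$.

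So the compact space $W\setminus Z$ has image $\mathbb N_\infty\setminus\{\infty\}$, which is not compact. This is a contradiction.

### 5.3 A6 fails in Big

Let $X$ be represented by $2^{\omega_1}$. The maps $U\to2^{\omega_1}$ with metrizable image form a subsheaf, because a finite union of compact metrizable subspaces is metrizable. This subsheaf contains every map from Cantor space but not the identity. By Lemma 4.1(4), A6 fails.

By Lemma 4.2, A6 holds in $\operatorname{Cond}(\mathbf{Set})$, while $\mathbf{Big}$ satisfies SSD, A5, St and every $\theta^{\neg\neg}$ with $\theta$ true. By Remark 2.3, the hypersheaves on the site of $\mathbf{Big}$ give a model of HoTT with resizing and A1–A4. Its topos of sets is $\mathbf{Big}$, so G and A6 fail there too. This proves Theorem B. ∎

## 6. Proofs of Theorems D(1) and C

We use two standard results.

* A full coreflective subcategory of a topos that is closed under finite limits is a topos, and its inclusion is an inverse image functor [7, A4.2.1].
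* **Relative Giraud theorem** [7, B3.3.4, with the comparison lemma C2.2.3]. Let $\mathcal E\to\mathcal S$ be a geometric morphism. Let $\mathbb C$ be the $\mathcal S$-internal full subcategory on an $\mathcal S$-indexed separating family of $\mathcal E$. Then $\mathcal E$ is the topos of $\mathcal S$-valued sheaves on $\mathbb C$, for the sieves that are jointly epic in $\mathcal E$.

*Proof of Theorem D(1).* Lemmas 4.1 and 4.2 give one direction. Conversely, let $\mathcal E$ have the listed properties. It is punctual, since every non-initial object receives an arrow from $2^{\mathbb N}$.

**Step 1. A dense subobject $P$ of a decidable object $D$ is all of $D$.**

Take an arrow $f:2^{\mathbb N}\to D$ and reason internally. The relation $f\alpha=f\beta$ is decidable. By A1 it depends only on the first $k$ coordinates of $\alpha$ and $\beta$, for some $k$. So $f\alpha$ depends only on the first $k$ coordinates of $\alpha$, and the values of $f$ can be listed finitely.

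Double negation commutes with finite conjunctions, so $\neg\neg\forall\alpha.\,P(f\alpha)$. By Lemma 4.1(1), $f$ factors through $P$. Since $2^{\mathbb N}$ generates, $P=D$.

**Step 2. The base topos.**

Let $\mathcal S$ be the full subcategory of decidable objects, with inclusion $\Delta$. It is closed under finite limits and contains $\mathbb N$.

For an object $X$, let $\Gamma X\subseteq X$ be dense and decidable. If $D$ is decidable, the preimage of $\Gamma X$ under any arrow $D\to X$ is dense. By Step 1 it is all of $D$. Thus $\Delta\dashv\Gamma$. So $\mathcal S$ is a topos, and we have a geometric morphism $\mathcal E\to\mathcal S$.

Step 1, applied to equalizers, shows that $\mathcal S$ is well-pointed. In particular, statements in $\mathcal S$ can be checked on global elements.

The topos $\mathcal S$ satisfies DC. Indeed, $\Delta$ takes a tower of surjections to a tower of surjections. Given a global starting element, A4 and punctuality supply a global compatible sequence. This sequence is an arrow between decidable objects, so it lies in $\mathcal S$.

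**Step 3. The underlying category of the site.**

Form $\mathbb B$ in $\mathcal S$. The algebra $B_r$ is constructed from $r$ by recursion, images and quotients, and $\Delta$ preserves these. So
$$S_r=\operatorname{Sp}(\Delta B_r)$$
is an $\mathcal S$-indexed family of Stone spaces of $\mathcal E$. It includes $2^{\mathbb N}$. It also includes every Stone space with a global presentation, since every arrow $\mathbb N\to F$ lies in $\mathcal S$.

This family is separating over $\mathcal S$. Given $X\to\Delta K$, put
$$I=\Gamma\Big(\sum_{k:\Delta K}X_k^{\,2^{\mathbb N}}\Big),$$
and consider the evaluation map $\Delta I\times2^{\mathbb N}\to X$ over $\Delta K$. For each global $k$ it is surjective onto $X_k$, because $2^{\mathbb N}$ generates and $I$ contains all global elements of the sum. So the subobject of $\Delta K$ over which it is surjective is dense. By Step 1 the map is epic.

Let $\mathbb C$ be the internal full subcategory on the $S_r$. Its global arrows are the arrows $S_s\to S_r$ of $\mathcal E$. By A1 and the full faithfulness of $\Delta$, these correspond bijectively to the homomorphisms $B_r\to B_s$ in $\mathcal S$. Since $\mathcal S$ is well-pointed, the internal functor $\operatorname{Sp}:\mathbb B^{op}\to\mathbb C$ is an isomorphism.

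**Step 4. The topology.**

By well-pointedness, it suffices to show that a global sieve $Q$ on a global object $r$ is jointly epic in $\mathcal E$ exactly when it contains a cover of $\mathbb B$. Here "finite" has its internal meaning.

If $Q$ contains a cover, then $\Delta$ takes that cover to a finite jointly injective family. So $Q$ is jointly epic by A2.

Conversely, suppose that
$$\sum_{\sigma:\Delta Q}S_{d(\sigma)}\longrightarrow S_r$$
is epic, where $d(\sigma)$ is the domain of $\sigma$ in $\mathbb C$. By A3 and punctuality, there is a global surjection $S_t\to S_r$ with a lift $\ell$ to this sum. By Step 3 and A2, the surjection is dual to an injection $B_r\to B_t$.

Let $c:S_t\to\Delta Q$ be the first component of $\ell$. As in Step 1, $c$ depends on finitely many coordinates. So there is a finite partition $(b_i)$ of $1$ in $\Delta B_t$ such that $c$ agrees on any two points of the same part.

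Since $\Delta B_t$ is decidable, we can discard the $b_i$ that are zero. Each remaining part is inhabited, by A2 applied to $2\to\Delta B_t/(\neg b_i)$. So $c$ has a constant value $\sigma_i$ on that part. By punctuality the list of pairs $(b_i,\sigma_i)$ can be taken to be global, and then it is a list in $\mathcal S$.

The maps $B_r\to B_t/(\neg b_i)$ form a cover in $\mathcal S$. For each global index $i$, the lift $\ell$ shows that the corresponding arrow of $\mathbb C$ factors through $\sigma_i$, and so belongs to $Q$. By well-pointedness, $Q$ contains the whole cover.

The relative Giraud theorem now gives $\mathcal E\simeq\operatorname{Cond}(\mathcal S)$. ∎

*Proof of Theorem C.* Suppose that $\mathrm{SSD}^++\Theta^{\neg\neg}$ does not prove $\varphi$. By St it is consistent with $\neg\varphi$. Lemma 4.3 gives a punctual model $\mathcal E$ of this theory and $\neg\varphi$. Every object of $\mathcal E$ is a subobject of a type, so the axiom schemes hold for all objects.

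By Lemma 4.1 and Theorem D(1), we have $\mathcal E\simeq\operatorname{Cond}(\mathcal S)$ with $\mathcal S$ well-pointed and satisfying DC. By Lemma 4.2, $\mathcal S\simeq\operatorname{Sh}_{\neg\neg}(\mathcal E)$, so $\mathcal S\models\Theta$. Thus $\mathcal S$ is a model of $\mathrm{CHA}+\mathrm{DC}+\Theta$ in which $V(\varphi)$ fails.

Conversely, suppose that $\mathrm{CHA}+\mathrm{DC}+\Theta$ does not prove $V(\varphi)$. Lemma 4.3 gives a well-pointed model $\mathcal S$ in which $V(\varphi)$ fails. By Lemma 4.2, $\operatorname{Cond}(\mathcal S)$ is a model of $\mathrm{SSD}^++\Theta^{\neg\neg}$, and $\varphi$ fails in it. ∎

## 7. Proof of Theorem D(2)

We use the following facts about ∞-toposes [9, §6.5.1].

* Every map is $(-1)$-connective.
* Connectivity of a map can be checked after pullback along an effective epimorphism.
* A map with an $n$-connective section is $(n+1)$-connective.

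**Lemma 7.1.** *Let $\mathcal Z$ be a hypercomplete ∞-topos in which every object is covered by a 0-truncated object. Let $H,H':\mathcal Z\to\mathcal Z$ preserve finite limits and effective epimorphisms. If a natural transformation $\eta:H\to H'$ is invertible on 0-truncated objects, then it is invertible.*

*Proof.* We show by induction on $n\ge-1$ that every $\eta_X$ is $n$-connective. Assume this for $n$. Choose an effective epimorphism $U\to X$ with $U$ 0-truncated.

The pullback of $\eta_X$ along $H'U\to H'X$ is the projection
$$HX\times_{H'X}H'U\longrightarrow H'U\simeq HU.$$
It has a canonical section $s$. Regard $s$ as a map over $HX$. Its pullback along the effective epimorphism $HU\to HX$ is $\eta_{U\times_XU}$, which is $n$-connective. So $s$ is $n$-connective. Hence the projection, and therefore $\eta_X$, is $(n+1)$-connective.

By hypercompleteness, $\eta_X$ is invertible. ∎

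Let $\mathcal Y$ be the ∞-topos of light condensed anima. It satisfies the axioms by Remark 2.3 and Lemma 4.2. It is punctual because $\operatorname{Cond}(\mathbf{Set})$ is punctual and covers of a point split.

Let $\mathcal X$ be any ∞-topos as in the statement, and let $\mathcal E$ be its topos of 0-truncated objects. Distinct global elements of an object of $\mathcal E$ are disjoint, by Lemma 4.1(1). So their coproduct is a dense decidable subobject, and Theorem D(1) applies. By Step 1 of its proof, the decidable objects are exactly the coproducts of copies of $1$. Hence the base is $\mathbf{Set}$, and $\mathcal E\simeq\operatorname{Cond}(\mathbf{Set})$.

The functor $\mathbb B^{op}\to\mathcal E\subseteq\mathcal X$ is left exact and preserves covers. Since $\mathcal X$ is hypercomplete, it induces a geometric morphism $f:\mathcal X\to\mathcal Y$ [9, 6.2.3.20 and 6.5.2.13], with
$$(f_*X)(S)=\operatorname{Map}_{\mathcal X}(S,X).$$
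On 0-truncated objects, $f$ is the equivalence just obtained.

Let $E\to X$ be an effective epimorphism in $\mathcal X$, and let $S\to X$ be a map from an object of the site. By A3 and punctuality, this map lifts to $E$ over a cover of $S$ in the site. So $f_*$ preserves effective epimorphisms.

Apply the same lifting property to $X\to\tau_{\le0}X$. Since $\tau_{\le 0}X$ is covered by objects of the site, so is $X$. Thus every object of $\mathcal X$ is covered by a 0-truncated object. The same holds in $\mathcal Y$.

Lemma 7.1 now applies to the unit $\mathrm{id}\to f_*f^*$ and to the counit $f^*f_*\to\mathrm{id}$. Both are invertible, so $\mathcal X\simeq\mathcal Y$. ∎
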